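\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\LInd}{LInd}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\bI}{\mathbf I}
\newcommand{\mm}{\mathbf m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

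\title[Complex and $p$-adic $\GL_n$ via quotients of flags]
{A short proof of the geometric comparison between complex and $p$-adic $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Huang, Xu and Zhao proved that restriction from the Vogan variety of
$\GL_m(\Q_p)$ to the ABV space of $\GL_n(\C)$ turns Lusztig's induction into a
push-pull functor, that the transposed statement relates partial
Bernstein--Zelevinskii derivatives to translation functors, and that the
transpose of the restriction is the functor of Chan and Wong. We give a short
proof of these results. The comparison map is written as the quotient of one
flag by another. The statement about sheaves then follows from the third
isomorphism theorem, and its transpose is identified by listing the coordinate
subspaces in a Grassmannian.
\end{abstract}

\maketitle

\tableofcontents

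\section{Introduction}

Deng, Huang, Xu and Zhao \cite{DHXZ} recently compared representations of
$\GL_n(\C)$ and $\GL_m(\Q_p)$ through their spaces of Langlands parameters. For
suitably matched infinitesimal characters, the Adams--Barbasch--Vogan (ABV)
stack $\cY_\Lambda$ of the first group is an open substack of the Vogan stack
$\cE_\varphi$ of the second; this goes back to Deng \cite{Deng:symm}. Each side
has a correspondence that changes the infinitesimal character. The main theorem
of \cite{DHXZ} says that the two resulting functors on sheaves agree under
restriction, and hence that translation functors correspond to partial
Bernstein--Zelevinskii derivatives.

This note proves that theorem by placing the two correspondences in one diagram:
\begin{equation}\label{diag:main}
\begin{tikzcd}
\cY_\Lambda \ar[d,"\zeta"']
 & \cZ \ar[l,"\pi"'] \ar[r,"\pi'"] \ar[d,"\tilde\zeta"]
 & \cY_{\Lambda'} \ar[d,"\zeta'"]\\
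\cE_\varphi
 & \cH \ar[l,"\rho"'] \ar[r,"\rho'"]
 & \cE_\psi .
\end{tikzcd}
\end{equation}
A point of $\cY_\Lambda$ is a vector space with two flags $L\subset R$, and
$\zeta$ sends it to the quiver representation $R/L$. The left square is
Cartesian because subrepresentations of $R/L$ have the form $L'/L$. The right
square commutes because $(R/L)/(L'/L)=R/L'$.

The proof in \cite{DHXZ} has three parts. The statement about sheaves is
obtained by passing to slices, computing their stabilizers, and analysing the
action of three groups on a space of extensions (\S3.1 and \S\S4.1--4.3 there).
The transpose of Lusztig's induction is taken from
\cite[Theorem~4.8]{Deng:BZ}. The transpose of the push-pull functor is found in
an appendix, from the compatibility of Vogan duality with coherent continuation
and a factorization of translation functors. Here \eqref{diag:main} replaces the
first part, one torus fixed point computation replaces the second, and the third
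becomes a formal consequence. We use no result of \cite{DHXZ},
\cite{Deng:symm} or \cite{Deng:BZ}, and no Kazhdan--Lusztig theory. (The
appendix of \cite{DHXZ} also covers other real groups, which we do not treat.)

The ingredients have a history. Relations between quiver representations and
flags were found by Zelevinskii \cite{Zel85} and Lusztig \cite[\S11]{Lus90}; see
\cite{Henderson} for an account. The quotient of two nested flags underlies the
homomorphism from the Hall algebra to the $q$-Schur algebra \cite{Green},
\cite[\S7]{VV}. In particular, the bijection $L'\mapsto L'/L$ is used to count
points over finite fields in \cite[Lemma~3.1]{JS}. Our contribution is to
observe that the map of \cite{DHXZ} is an instance of this construction and to
derive their theorems from it. The duality between derivatives and Hall
multiplication also appears in Ariki's work \cite{Ariki}, and computing Euler
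characteristics at torus fixed points is a standard device. On the algebraic
side, Huang \cite{Huang} proved that the Chan--Wong functor \cite{CW}
intertwines translation with a Jacquet functor, in the case $c=1$ of the
notation below. He uses the same standard filtration of a tensor product as our
Lemma~\ref{lem:count}(1). The sequel \cite{DHXZ:U} extends the method of
\cite{DHXZ} to real unitary groups.

\subsection{Main results}\label{subsec:main}

Fix $n\ge1$, a coset $\II\subset\C$ of $\Z$, and $r\in\II$. Numbers in
$\II+\frac12\Z$ are compared by their real parts. Let
$\Lambda=(\lambda_L,\lambda_R)$ be a pair of weakly decreasing $n$-tuples with
entries in $\II+\frac12$, regarded as an infinitesimal character of
$\GL_n(\C)$, such that
\begin{equation}\label{eq:sep}
\max_j\lambda_{R,j}<r<\min_j\lambda_{L,j}.
\end{equation}
For $i\in\II$ put
\begin{equation}\label{eq:phi}
\varphi(i)=\#\{j:\lambda_{R,j}<i\}-\#\{j:\lambda_{L,j}<i\},
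\end{equation}
and let $m=\sum_i\varphi(i)=\sum_j(\lambda_{L,j}-\lambda_{R,j})$. We regard
$\varphi$ as the unramified infinitesimal character of $\GL_m(\Q_p)$ in which
$|\cdot|^i$ has multiplicity $\varphi(i)$. The map $\Lambda\mapsto\varphi$ is a
bijection onto the set of finitely supported functions $\II\to\Z_{\ge0}$ that
weakly increase up to $r$, take the value $n$ at $r$, and weakly decrease from
$r$ on. Indeed, the upward jumps of $\varphi$ record $\lambda_R$ and the
downward jumps record $\lambda_L$.

Let $k\in\II$ with $k>r$, let $c\ge0$ be an integer, and let $[k]$ be the
indicator function of $k$. Suppose that $\psi=\varphi-c[k]$ is again such a
function, that is, $c\le\varphi(k)-\varphi(k+1)$. It corresponds to
$\Lambda'=(\lambda'_L,\lambda_R)$, where $\lambda'_L$ is obtained from
$\lambda_L$ by lowering $c$ entries from $k+\frac12$ to $k-\frac12$.

In \S\ref{sec:prelim} we recall the perfect pairings of the local Langlands
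correspondence,
\[
K\Rep_\Lambda(\GL_n(\C))\times KD^b(\cY_\Lambda)\to\Z,\qquad
K\Rep_\varphi(\GL_m(\Q_p))\times KD^b(\cE_\varphi)\to\Z,
\]
as well as the translation functor $T$, the push-pull functor $\bI$, the partial
derivative ${}^kD$ and Lusztig's induction $\LInd$. The open immersions
$\zeta,\zeta'$ are constructed in \S\ref{subsec:geom}. Write
$\zeta^\vee,\zeta'^\vee$ for the transposes of $\zeta^*,\zeta'^*$ under the
pairings.

\begin{theorem}[{\cite[Theorem 1.1.1]{DHXZ}}]\label{thm:A}
\textup{(a)} The following square commutes up to natural isomorphism:
\[
\begin{tikzcd}
D^b(\cE_\varphi) \ar[r,"\zeta^*"] & D^b(\cY_\Lambda)\\
D^b(\cE_\psi) \ar[r,"\zeta'^*"] \ar[u,"\LInd"] & D^b(\cY_{\Lambda'}). \ar[u,"\bI"']
\end{tikzcd}
\]
\textup{(b)} The transposes of $\LInd$ and $\bI$ are ${}^kD$ and $T$, and the
transposed square commutes:
\[
\begin{tikzcd}
K\Rep_\varphi(\GL_m(\Q_p)) \ar[d,"{}^kD"']
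 & K\Rep_\Lambda(\GL_n(\C)) \ar[l,"\zeta^\vee"'] \ar[d,"T"]\\
K\Rep_\psi(\GL_{m-c}(\Q_p))
 & K\Rep_{\Lambda'}(\GL_n(\C)). \ar[l,"\zeta'^\vee"']
\end{tikzcd}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1.2]{DHXZ}}]\label{thm:B}
The Chan--Wong functor $\Gamma_{n,m}$ satisfies
\[
\langle\Gamma_{n,m}M,\cF\rangle=\langle M,\zeta^*\cF\rangle
\]
for all $M\in K\Rep_\Lambda(\GL_n(\C))$ and $\cF\in KD^b(\cE_\varphi)$.
\end{theorem}

The hypotheses of \cite{DHXZ} are the special case $\varphi(r-1)=\varphi(r)$;
the number $r'$ of their introduction is our $r-1$. Our $\zeta$ already includes
the normalization that they need for Theorem~\ref{thm:B}; see
Remark~\ref{rem:norm}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} states the definitions in terms of flags and quiver
representations. Section~\ref{sec:spaces} constructs $\zeta$ and proves
Theorem~\ref{thm:B}. Section~\ref{sec:functors} proves Theorem~\ref{thm:A} and
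its analogue for $k<r$; it does not use the Chan--Wong functor.

\subsection{General notations}\label{subsec:notation}

For a quotient stack $[H\backslash X]$ over $\C$, $D^b$ denotes the
$H$-equivariant constructible derived category of $X$. Functors on sheaves are
derived, and $K$ denotes the Grothendieck group. We describe stacks and their
morphisms by linear algebra. These descriptions are to be read over an arbitrary
base scheme: vector spaces are vector bundles, subspaces are subbundles, and
injectivity and surjectivity are fibrewise conditions.

The stacks $\cY_\Lambda$ and $\cE_\varphi$ have finitely many orbits. Their
stabilizers are unit groups of algebras, hence connected. So the constant
sheaves on the orbits, placed in degree $0$ and extended by zero, form a basis
of $KD^b$, which we call the \emph{orbit basis}. (In \cite{DHXZ} its elements
are written $(-1)^{\dim}\mathcal M$.) The coefficient of $\cF$ at the orbit of
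$x$ is the Euler characteristic $\chi(\cF_x)$ of the stalk.

We use one standard fact about Euler characteristics. Let a torus $H$ act on a
projective variety $Z$ with finitely many fixed points, and let $\cG$ be a
constructible complex such that $z\mapsto\chi(\cG_z)$ is $H$-invariant. Then
\begin{equation}\label{eq:loc}
\chi(Z,\cG)=\sum_{z\in Z^H}\chi(\cG_z).
\end{equation}
Indeed, if $Z_t=\{z:\chi(\cG_z)=t\}$, then $\chi(Z,\cG)=\sum_t t\,\chi_c(Z_t)$
by \cite[\S4.1]{Dimca}, and $\chi_c(Z_t)=\chi_c(Z_t^H)$ by \cite{BB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Langlands pairing for $\GL_n(\C)$}\label{subsec:C}

Put $G=\GL_n(\C)$. For $\mu,\nu\in(\II+\frac12)^n$ let $X(\mu,\nu)$ be the class
of the principal series obtained by normalized induction from the character
$\prod_j z_j^{\mu_j}\bar z_j^{\nu_j}$ of the upper triangular Borel subgroup
$B$. Its infinitesimal character is the $S_n\times S_n$-orbit of $(\mu,\nu)$.
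The class is unchanged when $\mu$ and $\nu$ are permuted simultaneously. The
classes with $(\mu,\nu)\in S_n\lambda_L\times S_n\lambda_R$, taken modulo such
permutations, form a basis of the Grothendieck group $K\Rep_\Lambda(G)$ of
Harish-Chandra modules with (generalized) infinitesimal character $\Lambda$
\cite{Duflo}.

For weakly decreasing $\lambda$, let $P_\lambda\supset B$ be the parabolic
subgroup whose blocks are the runs of equal entries of $\lambda$. The ABV stack
is
\[
\cY_\Lambda=[P_{\lambda_L}\backslash G/P_{\lambda_R}]
=[G\backslash(G/P_{\lambda_L}\times G/P_{\lambda_R})].
\]
The Langlands pairing (\cite{ABV}, in the conventions of \cite[\S2.1]{DHXZ})
makes the basis of principal series dual to the orbit basis, with
$X(\lambda_L,w\lambda_R)$ matched to the orbit of
$(P_{\lambda_L},wP_{\lambda_R})$. This determines the pairing.

A \emph{flag} in a vector space is an increasing family of subspaces indexed by
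$\II$. Define the coordinate flag $F(\mu)$ in $\C^n$ by
\[
F(\mu)_i=\operatorname{span}\{e_j:\mu_j<i\},
\]
and say that a flag has \emph{type} $\mu$ if its terms have the same dimensions
as those of $F(\mu)$. For weakly decreasing $\lambda$, the stabilizer of
$F(\lambda)$ is the transpose of $P_\lambda$. Thus
$gP_\lambda\mapsto{}^tg^{-1}F(\lambda)$ identifies $G/P_\lambda$ with the
variety of flags of type $\lambda$, equivariantly for $g\mapsto{}^tg^{-1}$, and
it sends $wP_\lambda$ to $F(w\lambda)$.

In this way $\cY_\Lambda$ becomes the stack of triples $(U,L,R)$, where
$\dim U=n$ and $L,R$ are flags in $U$ of types $\lambda_L,\lambda_R$. The
pairing becomes
\begin{equation}\label{eq:pairC}
\langle X(\mu,\nu),\cG\rangle=\chi(\cG_{y(\mu,\nu)}),\qquad
y(\mu,\nu)=(\C^n,F(\mu),F(\nu)).
\end{equation}

\subsection{Translation and push-pull}\label{subsec:T}

The irreducible finite dimensional representation of $G$ with extremal weight
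$\Lambda'-\Lambda$ is the holomorphic representation $(\bigwedge^c\C^n)^*$. The
translation functor $T=T_\Lambda^{\Lambda'}$ tensors with it and then projects
to the generalized infinitesimal character $\Lambda'$.

Let $Q=P_{\lambda_L}\cap P_{\lambda'_L}$ and
$\cZ=[Q\backslash G/P_{\lambda_R}]$, with projections
$\pi:\cZ\to\cY_\Lambda$ and $\pi':\cZ\to\cY_{\Lambda'}$. The push-pull functor
is $\bI=\pi_*\pi'^*$.

The flags $F(\lambda_L)\subset F(\lambda'_L)$ differ only in degree $k$, so
their terms form a single chain, whose stabilizer is the transpose of $Q$. Hence
$\cZ$ is the stack of quadruples $(U,L,L',R)$, where $(U,L,R)\in\cY_\Lambda$ and
\begin{equation}\label{eq:Z}
L_k\subset L'_k\subset L_{k+1},\qquad \dim L'_k/L_k=c,\qquad
L'_i=L_i\ \text{ for } i\ne k.
\end{equation}
The map $\pi$ forgets $L'$ and the map $\pi'$ forgets $L$.

\subsection{The Langlands pairing for $\GL_m(\Q_p)$}

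The Vogan stack
\[
\cE_\varphi=\Big[\prod_i\GL_{\varphi(i)}\Big\backslash
\bigoplus_i\operatorname{Hom}(\C^{\varphi(i)},\C^{\varphi(i+1)})\Big]
\]
classifies quiver representations $V=(\cdots\to V_i\to V_{i+1}\to\cdots)$ of
dimension vector $\varphi$. For a segment $[a,b]=\{a,a+1,\dots,b\}\subset\II$,
let $V_{[a,b]}$ be the representation with $\C$ in the degrees $a,\dots,b$,
identity maps between them, and $0$ elsewhere. Let $\St_{[a,b]}$ be the
irreducible quotient of the normalized induction
$|\cdot|^a\times\cdots\times|\cdot|^b$. For the empty segment $[a,a-1]$ these
symbols mean $0$ and $1$ respectively.

Under parabolic induction the classes $\St_{[a,b]}$, $a\le b$, freely generate
a polynomial ring $\cR$ \cite{Zel80}. For a multisegment $\mm=\sum_j[a_j,b_j]$
put
\[
V_\mm=\bigoplus_jV_{[a_j,b_j]},\qquad X_\mm=\prod_j\St_{[a_j,b_j]}\in\cR .
\]
The \emph{weight} of $\mm$ is the dimension vector of $V_\mm$. As $\mm$ runs
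over the multisegments of weight $\varphi$, the $V_\mm$ represent the orbits in
$\cE_\varphi$ and the $X_\mm$ form a basis of $K\Rep_\varphi(\GL_m(\Q_p))$
\cite{Zel80,Zel81}. The Langlands pairing (in the conventions of
\cite[\S2.3]{DHXZ}) makes this basis dual to the orbit basis, that is,
\begin{equation}\label{eq:pairp}
\langle X_\mm,\cF\rangle=\chi(\cF_{V_\mm}).
\end{equation}

\subsection{Derivatives and Lusztig's induction}

The sum of the normalized Jacquet functors is a ring homomorphism
$\mathbf c:\cR\to\cR\otimes\cR$, and
\[
\mathbf c(\St_{[a,b]})=\sum_{t=a-1}^b\St_{[t+1,b]}\otimes\St_{[a,t]};
\]
see \cite[1.7 and 9.5]{Zel80}. Let $\phi_k:\cR\to\Z$ be the ring homomorphism
sending $\St_{[k,k]}$ to $1$ and the other generators to $0$. The partial
derivative ${}^k\mathscr D=(\phi_k\otimes1)\circ\mathbf c$ is therefore the ring
endomorphism of $\cR$ with
\begin{equation}\label{eq:D}
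{}^k\mathscr D(\St_{[a,b]})=\St_{[a,b]}+\delta_{b,k}\St_{[a,b-1]}.
\end{equation}
The map ${}^kD$ is its component from weight $\varphi$ to weight $\psi$.

Let $\cH$ be the stack of pairs $(V,W)$, where $V\in\cE_\varphi$ and
$W\subset V$ is a subrepresentation of dimension vector $c[k]$. Such a $W$ is
the same as a $c$-dimensional subspace of $\ker(V_k\to V_{k+1})$. Put
$\rho(V,W)=V$ and $\rho'(V,W)=V/W$. The map $\rho$ is representable and proper,
since $\cH$ is closed in a Grassmann bundle over $\cE_\varphi$. Lusztig's
induction \cite{Lus91} is
\[
\LInd=\rho_*\rho'^*:D^b(\cE_\psi)\to D^b(\cE_\varphi).
\]
This is the functor $\LInd_\psi^\varphi$ of \cite{DHXZ}, where $\rho'^*$ is
written in two steps: inflation to $\cE_\psi\times\cE_{c[k]}$, then pullback
along $(V,W)\mapsto(V/W,W)$.

\section{Comparison of the parameter spaces}\label{sec:spaces}

\subsection{Geometric comparison}\label{subsec:geom}

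Let $(U,L,R)\in\cY_\Lambda$. By \eqref{eq:sep}, $L_i=0$ for $i\le r$ and
$R_i=U$ for $i\ge r$. In particular $L_i\subset R_i$ for all $i$, and we may
form the quiver representation
\[
R/L=\big(\cdots\hookrightarrow R_{r-2}\hookrightarrow R_{r-1}\hookrightarrow U
\twoheadrightarrow U/L_{r+1}\twoheadrightarrow U/L_{r+2}
\twoheadrightarrow\cdots\big),
\]
with $R_i/L_i$ in degree $i$. Its dimension vector is $\varphi$ by
\eqref{eq:phi}. Define
\[
\zeta:\cY_\Lambda\to\cE_\varphi,\qquad (U,L,R)\mapsto R/L,
\]
and define $\zeta':\cY_{\Lambda'}\to\cE_\psi$ by the same formula.

\begin{proposition}\label{prop:zeta}
The map $\zeta$ is an open immersion. For
$(\mu,\nu)\in S_n\lambda_L\times S_n\lambda_R$ we have
\begin{equation}\label{eq:std}
\zeta^\vee X(\mu,\nu)=X_{\mm(\mu,\nu)},\qquad\text{where }\
\mm(\mu,\nu)=\sum_{j=1}^n\big[\nu_j+\tfrac12,\ \mu_j-\tfrac12\big].
\end{equation}
\end{proposition}

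\begin{proof}
The map $\zeta$ lands in the open substack $\cO\subset\cE_\varphi$ on which
$V_i\to V_{i+1}$ is injective for $i<r$ and surjective for $i\ge r$. Given
$V\in\cO$, put $U=V_r$ and
\[
(L_i,R_i)=
\begin{cases}
\big(0,\ \im(V_i\to V_r)\big) & \text{if } i\le r,\\
\big(\ker(V_r\to V_i),\ U\big) & \text{if } i\ge r.
\end{cases}
\]
By \eqref{eq:phi} these flags have types $\lambda_L$ and $\lambda_R$. The arrows
of $V$ induce isomorphisms $V_i\cong R_i$ for $i\le r$ and $U/L_i\cong V_i$ for
$i\ge r$, and hence a natural isomorphism $V\cong R/L$. Conversely, applied to
$R/L$ this construction returns $(U,L,R)$. So $\zeta$ is an isomorphism onto
$\cO$.

The space $F(\nu)_i/F(\mu)_i$ has basis $\{e_j:\nu_j<i<\mu_j\}$, and the arrow
out of degree $i$ sends $e_j$ to $e_j$ if $i+1<\mu_j$ and to $0$ otherwise. Thus
$\zeta(y(\mu,\nu))\cong V_{\mm(\mu,\nu)}$. Pullback preserves stalks, so
\eqref{eq:pairC} and \eqref{eq:pairp} give
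$\langle X(\mu,\nu),\zeta^*\cF\rangle=\langle X_{\mm(\mu,\nu)},\cF\rangle$ for
all $\cF$. This is \eqref{eq:std}.
\end{proof}

\begin{remark}\label{rem:norm}
We check that this is the map of \cite{DHXZ}. There a point $V\in\cO$ is
recorded by the double coset of the isomorphism $V_{r-1}\to V_r$ under the
stabilizers of the flag of kernels in $V_r$ and the flag of images in $V_{r-1}$.
Equivalently, it is recorded by the two flags $L,R$ in $V_r$, as in the proof
above.

Let $w_0$ be the longest permutation, and put $\tau(g)=w_0\,{}^tg^{-1}w_0$ and
$\tau\lambda=-w_0\lambda$. Identifying flags with their stabilizers, as
\cite{DHXZ} does, identifies the stack of triples $(U,L,R)$ with
$\cY_{\tau\Lambda}$. This identification and that of \S\ref{subsec:C} differ by
$\tau\times\tau:\cY_\Lambda\cong\cY_{\tau\Lambda}$. So our $\zeta$ is their
normalized map $\imath=\zeta\circ(\tau\times\tau)$.

Theorem~\ref{thm:A} does not depend on this choice. Twisting representations of
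$G$ by $\tau$ sends $X(\mu,\nu)$ to $X(\tau\mu,\tau\nu)$, so it matches
$\tau\times\tau$ under the pairings, and it carries $T_\Lambda^{\Lambda'}$ to
$T_{\tau\Lambda}^{\tau\Lambda'}$. In the same way, twisting by a character of
$G$ shifts $\Lambda$ and $\Lambda'$ without changing the stacks or the theorem.
\end{remark}

\subsection{Compatibility with the algebraic comparison}

The functor of Chan and Wong is
\[
\Gamma_{n,m}(M)=\big(M\otimes(\overline{\C^n})^{\otimes m}\big)^{\mathrm U(n)}.
\]
Its values are modules over the graded Hecke algebra, which are viewed, as in
\cite{DHXZ}, as representations of $\GL_m(\Q_p)$. It is exact. If the integers
$\mu_j-\nu_j$ are nonnegative with sum $m$, then
\begin{equation}\label{eq:CW}
\Gamma_{n,m}X(\mu,\nu)=X_{\mm(\mu,\nu)}
\end{equation}
by \cite[Theorem~6.4]{CW}. The original proof of Theorem~\ref{thm:B} also starts
from this formula.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
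By \eqref{eq:sep}, formula \eqref{eq:CW} applies to every
$(\mu,\nu)\in S_n\lambda_L\times S_n\lambda_R$. By \eqref{eq:std}, the maps
$\Gamma_{n,m}$ and $\zeta^\vee$ agree on a basis.
\end{proof}

\section{Comparison of the functors}\label{sec:functors}

\subsection{The Cartesian square}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
Complete the diagram \eqref{diag:main} by
\[
\tilde\zeta:\cZ\to\cH,\qquad (U,L,L',R)\mapsto(R/L,\ L'/L).
\]
The left square commutes by definition. The right square commutes by the
canonical isomorphism $(R/L)/(L'/L)\cong R/L'$.

The fibre product $\cY_\Lambda\times_{\cE_\varphi}\cH$ classifies triples
$(U,L,R)$ together with a $c$-dimensional subspace $W$ of
$\ker(R_k/L_k\to R_{k+1}/L_{k+1})$. Since $k>r$, we have $R_k=R_{k+1}=U$, and
this kernel is $L_{k+1}/L_k$. So $W=L'_k/L_k$ for a unique flag $L'$ as in
\eqref{eq:Z}. This says that the left square is Cartesian. Base change along the
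open immersion $\zeta$ now gives
\[
\zeta^*\circ\LInd=\zeta^*\rho_*\rho'^*
\cong\pi_*\tilde\zeta^*\rho'^*
\cong\pi_*\pi'^*\zeta'^*=\bI\circ\zeta'^*.\qedhere
\]
\end{proof}

\subsection{The transposed square}

For $J\subset\{1,\dots,n\}$ write $e_J=\sum_{j\in J}e_j$. For a multisegment
$\mm=\sum_{j=1}^N[a_j,b_j]$, let $\mathscr J(\mm)$ be the set of $c$-element
subsets of $\{j:b_j=k\}$. For $J\in\mathscr J(\mm)$, let $\mm_J$ be obtained by
deleting the endpoint $k$ from the segments indexed by $J$.

\begin{lemma}\label{lem:count}
Let $(\mu,\nu)\in S_n\lambda_L\times S_n\lambda_R$, let $\mm$ be any
multisegment of weight $\varphi$, and let $\cF\in D^b(\cE_\psi)$. Then
\begin{enumerate}
\item $TX(\mu,\nu)=\sum_{J\in\mathscr J(\mm(\mu,\nu))}X(\mu-e_J,\nu)$;
\item ${}^kDX_\mm=\sum_{J\in\mathscr J(\mm)}X_{\mm_J}$;
\item $\langle X_\mm,\LInd\cF\rangle
 =\sum_{J\in\mathscr J(\mm)}\langle X_{\mm_J},\cF\rangle$.
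\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of $E=(\bigwedge^c\C^n)^*$ to $B$ has a filtration whose
quotients are the characters $\prod_{j\in J}z_j^{-1}$ with $|J|=c$. Induction is
exact and $\Ind_B^G(\xi)\otimes E\cong\Ind_B^G(\xi\otimes E|_B)$, so
\[
X(\mu,\nu)\otimes E=\sum_{|J|=c}X(\mu-e_J,\nu).
\]
A term has infinitesimal character $\Lambda'$ exactly when $F(\mu-e_J)$ has type
$\lambda'_L$, that is, when
\[
\dim F(\mu-e_J)_i-\dim F(\mu)_i=\#\{j\in J:\mu_j-\tfrac12=i\}
\]
equals $c\,\delta_{i,k}$ for every $i$. This means that $\mu_j-\frac12=k$ for
all $j\in J$.

(2) Multiply out \eqref{eq:D} over the segments of $\mm$ and keep the terms of
weight $\psi$.

(3) The fibre of $\rho$ over $V=V_\mm$ is the Grassmannian
$Z=\Gr_c(\ker(V_k\to V_{k+1}))$. By \eqref{eq:pairp} and proper base change, the
left side of (3) is $\chi(Z,\rho'^*\cF|_Z)$. The stalk of $\rho'^*\cF$ at
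$W\in Z$ is $\cF_{V/W}$.

The torus $H=(\C^\times)^N$ acts on $V$ by automorphisms, scaling the $N$
summands. As $V/hW\cong V/W$ for $h\in H$, the function
$W\mapsto\chi(\cF_{V/W})$ is $H$-invariant. The kernel of $V_k\to V_{k+1}$ is a
sum of lines, one for each $j$ with $b_j=k$, on which $H$ acts by distinct
characters. So the fixed points in $Z$ are the coordinate subspaces $W_J$ with
$J\in\mathscr J(\mm)$, and $V/W_J\cong V_{\mm_J}$. Now apply \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Parts (2) and (3) of the lemma say that ${}^kD$ is the transpose of $\LInd$.
Since $\mm(\mu-e_J,\nu)=\mm(\mu,\nu)_J$, parts (1) and (2), together with
\eqref{eq:std} for $\Lambda$ and $\Lambda'$, give
\[
{}^kD\circ\zeta^\vee=\zeta'^\vee\circ T.
\]
Finally, let $\cG\in D^b(\cY_{\Lambda'})$. As $\zeta'$ is an open immersion,
$\cG\cong\zeta'^*\cF$ with $\cF=\zeta'_!\cG$. For $M\in K\Rep_\Lambda(G)$, the
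two facts just proved and part (a) yield
\[
\langle TM,\cG\rangle
=\langle\zeta'^\vee TM,\cF\rangle
=\langle{}^kD\zeta^\vee M,\cF\rangle
=\langle M,\zeta^*\LInd\cF\rangle
=\langle M,\bI\cG\rangle .
\]
Hence $T$ is the transpose of $\bI$.
\end{proof}

\subsection{The left case}

The variant in \cite[\S4.4]{DHXZ} has the same proof. Let $k<r$ and
$\psi=\varphi-c[k]$ with $0\le c\le\varphi(k)-\varphi(k-1)$. Then $\Lambda'$ is
obtained by raising $c$ entries of $\lambda_R$ from $k-\frac12$ to $k+\frac12$.
The stack $\cH$ now classifies subrepresentations $V'\subset V$ of dimension
vector $\psi$, with $\rho'(V,V')=V'$. The stack $\cZ$ classifies $(U,L,R',R)$,
where $R'\subset R$ has codimension $c$ in degree $k$ and agrees with $R$
elsewhere. Since $L_k=0$, the subrepresentations of $R/L$ of dimension vector
$\psi$ are exactly the $R'/L$. So $\tilde\zeta(U,L,R',R)=(R/L,R'/L)$ makes
\eqref{diag:main} commute with Cartesian left square, and (a) follows.

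For (b), the functor $T$ tensors with $\bigwedge^c\overline{\C^n}$, and the
derivative is $(1\otimes\phi_k)\circ\mathbf c$, which sends $\St_{[a,b]}$ to
$\St_{[a,b]}+\delta_{a,k}\St_{[a+1,b]}$. The fibre of $\rho$ is the Grassmannian
of codimension $c$ subspaces of $\operatorname{coker}(V_{k-1}\to V_k)$.
Lemma~\ref{lem:count} and its proof then hold with $\{j:a_j=k\}$ in place of
$\{j:b_j=k\}$ and $X(\mu,\nu+e_J)$ in place of $X(\mu-e_J,\nu)$. The deduction
of (b) is unchanged.

\end{document}
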